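\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LIS}{\mathrm{LIS}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{A Simple Proof of the Lower Bound for Nonadaptive LIS Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman and Varma (2021) proved that estimating the length of the longest increasing subsequence (LIS) of an $n$-entry array up to $\pm\epsilon n$ takes $\log^{\Omega(\log(1/\epsilon))} n$ nonadaptive queries. Their proof combines a Ramsey-theoretic reduction, a concentration analysis of recursive distributions, and a counting lemma from pattern testing.

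We give a short, self-contained proof that needs none of the three. It iterates one operation on pairs of input distributions. The operation divides the gap in normalized LIS length by $4$ and multiplies the query lower bound by $\Omega(\log n)$. The proof covers every constant $\epsilon<1/2$, which is the whole range in which queries are needed.
\end{abstract}

\section{Introduction}

The length of the longest increasing subsequence (LIS) is a basic measure of how sorted an array is: an array $A$ of length $n$ can be made monotone by changing $n-\LIS(A)$ entries, and no fewer. Estimating it with additive error is therefore the tolerant version~\cite{PRR06} of monotonicity testing.

For constant proximity parameter, testing monotonicity takes $\Theta(\log n)$ queries, with or without adaptivity~\cite{EKK00,Fis04}. Saks and Seshadhri~\cite{SS17} gave an adaptive algorithm that estimates the LIS length up to $\pm\epsilon n$ with $(1/\epsilon)^{O(1/\epsilon)}\log^{O(1)}n$ queries. Newman and Varma~\cite{NV21} showed that without adaptivity the exponent of $\log n$ must grow as $\epsilon$ decreases. This lower bound, their Theorem~1.1, is our subject, and we know of no other proof of it. Their paper also contains algorithms, which are independent of the lower bound and are not treated here; see~\cite{ANSS22} for later algorithmic work.

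\subsection{Discussion of Results and Overview of Techniques}

We prove the theorem of Newman and Varma in the following explicit form.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1/2)$ and let $h=\lceil\log_4\frac{1}{2\epsilon}\rceil$. Suppose that a nonadaptive algorithm estimates $\LIS(A)$ up to $\pm\epsilon n$, with probability at least $2/3$, on each real-valued array $A$ of length $n$. Then its query complexity is $\Omega_\epsilon(\log^h n)$. In particular, it is at least $(\log n)^{\frac14\log(1/\epsilon)}$ for all sufficiently large $n$.
\end{theorem}

For $\epsilon\ge1/2$ the answer $n/2$ is always correct, so the range of $\epsilon$ cannot be extended. The simplification also costs nothing in the exponent. We obtain $\Omega(\log^h n)$ for every $\epsilon<2\cdot4^{-h}$, while the distributions that give this bound in~\cite{NV21} require $\epsilon$ below about $4^{-h}$.

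\paragraph{The earlier proof.}
If the values of one subarray all lie above those of the next, then an increasing subsequence can use only one of the two. Suppose that each subarray has type $0$ or type $1$, and that the types have different LIS lengths. The pairs $01$ and $10$ always offer the better type, whereas a random choice between $00$ and $11$ offers it half of the time. Yet a single subarray has a uniformly random type in both cases. This idea is due to~\cite{NV21}, and we keep it.

Newman and Varma apply it at $h$ random scales shared by the whole array. They first pass to comparison-based algorithms by Fischer's Ramsey argument~\cite{Fis04}. They then control the random LIS length by an induction on expectations, deviations and failure probabilities. Finally, they couple the two distributions, using a bound of Ben-Eliezer, Canonne, Letzter, and Waingarten~\cite{BCLW19} on the number of $h$-tuples of scales that a query set can capture.

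\paragraph{Our proof.}
Three changes remove this machinery.
\begin{enumerate}
\item We put both outcomes of the random choice into each block. The types in a block read $0011$ or $1100$ in one distribution, and $0101$ or $1010$ in the other. The LIS bounds then hold for every array in the supports, and no concentration is needed.
\item Each recursive copy draws its own scale, and we maintain that a query set $Q$ has distinguishing advantage at most $|Q|/q$. A bound that is linear in $|Q|$ can be summed over the copies, so we never consider two scales at once.
\item The induction concerns the values that the algorithm sees, and each step remains valid if its scale is revealed. No reduction to comparisons is needed.
\end{enumerate}

The second change follows Andoni, Krauthgamer, and Onak~\cite[Lemma~4.8]{AKO10}. In their work on edit distance, they show that a linear bound of this kind, called uniform similarity, is multiplicative under substitution. Their notion compares probabilities pointwise and applies to adaptive algorithms. We need a version for total variation distance, and prove it directly. The count of scales in Lemma~\ref{lem:hide} is the classical one from monotonicity testing~\cite{EKK00,Bel18,BCLW19}. Our starting distributions are in the spirit of the Ramsey-free $\Omega(\log n)$ bounds of Blais, Raskhodnikova, and Yaroslavtsev~\cite{BRY14} and of Belovs~\cite{Bel18}. The proof does not invoke any of these results.

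\subsection{Organization}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:base} constructs distributions that give a logarithmic lower bound. Section~\ref{sec:amplify} amplifies them and proves Theorem~\ref{thm:main}.

\section{Notations and Preliminaries}\label{sec:prelims}

Let $[n]=\{1,\dots,n\}$. Logarithms are binary unless a base is shown. As in~\cite{NV21}, $\LIS(A)$ is the length of a longest \emph{nondecreasing} subsequence of $A$. A \emph{nonadaptive} algorithm chooses its query set using only its random coins. We write $A|_Q$ for the restriction of $A$ to a set $Q$ of indices, and $\cD|_Q$ for the distribution of $A|_Q$ when $A\sim\cD$.

The total variation distance between finitely supported distributions is
\[
\tv(\mu_0,\mu_1)=\max_E|\mu_0(E)-\mu_1(E)|=1-\sum_\omega\min\{\mu_0(\omega),\mu_1(\omega)\}.
\]
It is convex, and it does not increase when the same randomized map is applied to both distributions. If $\tv(\mu_0,\mu_1)=p$, then there are distributions $\rho,\nu_0,\nu_1$ with
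\begin{equation}\label{eq:mix}
\mu_c=(1-p)\rho+p\,\nu_c\qquad\text{for }c\in\{0,1\}.
\end{equation}
Indeed, let $(1-p)\rho$ be the pointwise minimum of $\mu_0$ and $\mu_1$, and let $p\nu_c$ be the remainder.

\begin{definition}
Let $\cD_0,\cD_1$ be distributions on $[m]^m$, the arrays of length $m$ with values in $[m]$. For $\lambda,\gamma,q>0$, the pair $(\cD_0,\cD_1)$ is
\begin{itemize}
\item \emph{$(\lambda,\gamma)$-separated} if $\LIS(A)=\lambda m$ for all $A$ in the support of $\cD_1$, and $\LIS(A)\le(\lambda-\gamma)m$ for all $A$ in the support of $\cD_0$;
\item \emph{$q$-hard} if $\tv(\cD_0|_Q,\cD_1|_Q)\le|Q|/q$ for all $Q\subseteq[m]$.
\end{itemize}
\end{definition}

\section{Lower Bounds for Nonadaptive LIS Estimation}

Both of our constructions write random words at a random scale. Let $k\ge2$ and $L\ge1$ be integers. For a \emph{scale} $j\in[L]$, cut $[k^L]$ into intervals of length $k^j$, called \emph{$j$-blocks}. Cut each $j$-block into $k$ equal intervals, called its \emph{parts}.

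Given a set $W$ of words of length $k$, let $\cZ(W)$ be the following distribution on pairs $(j,z)$. The scale $j$ is uniform in $[L]$. Each $j$-block independently picks a uniformly random word $w\in W$, and every index $x$ in its $i$-th part receives the \emph{label} $z_x=w_i$.

\begin{lemma}\label{lem:hide}
Suppose that, for each $i\in[k]$, the $i$-th letter of a uniformly random word has the same distribution in $W_0$ as in $W_1$. Then for every $S\subseteq[k^L]$, the distributions of $(j,z|_S)$ under $\cZ(W_0)$ and $\cZ(W_1)$ are at total variation distance at most $|S|/L$.
\end{lemma}

\begin{proof}
Say that $j$ \emph{splits} two indices if they lie in different parts of the same $j$-block. Two distinct indices are split by exactly one scale. Since blocks are intervals, a scale that splits two elements of $S$ also splits two consecutive elements of $S$. Hence there are at most $|S|$ such scales.

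At any other scale, $S$ meets at most one part of each block. So $z|_S$ shows at most one letter of each chosen word, at a position determined by $S$ and $j$. These letters are independent, and each has the same distribution in the two cases.
\end{proof}

\subsection{An $\Omega(\log n)$ Lower Bound}\label{sec:base}

\paragraph{The distributions $\cB_0$ and $\cB_1$.}
Let $k\ge3$. Let $W_1$ consist of the $k$ constant words over $[k]$, and let $W_0$ consist of the $k$ cyclic shifts of $(k,k-1,\dots,1)$. To sample $A\sim\cB_b$, draw $(j,z)\sim\cZ(W_b)$ and set
\[
A[x]=(\ell-1)k+z_x\qquad\text{for $x$ in the $\ell$-th $j$-block.}
\]
The array has length $k^L$ and values in $[k^L]$.

\begin{lemma}\label{lem:base}
The pair $(\cB_0,\cB_1)$ is $(1,1-2/k)$-separated and $L$-hard.
\end{lemma}

\begin{proof}
Arrays from $\cB_1$ are nondecreasing. A word in $W_0$ consists of at most two strictly decreasing runs. So in an array from $\cB_0$, a nondecreasing subsequence meets at most two of the $k$ parts of each block. This proves separation.

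In both $W_0$ and $W_1$, each letter of a random word is uniform in $[k]$. Also, $A|_Q$ is the same function of $(j,z|_Q)$ in both cases. Hardness follows from Lemma~\ref{lem:hide}.
\end{proof}

\subsection{A $\log^{\omega(1)} n$ Lower Bound}\label{sec:amplify}

We now turn any pair $(\cD_0,\cD_1)$ of distributions on $[m]^m$ into a harder pair.

\paragraph{The distributions $\cD'_0$ and $\cD'_1$.}
Here blocks have four parts, and the words are
\[
W_0=\{0011,\ 1100\},\qquad W_1=\{0101,\ 1010\}.
\]
In both sets, each letter of a random word is a uniform bit, so Lemma~\ref{lem:hide} applies. Let $\sigma_j$ be the permutation of $[4^L]$ that, in every $j$-block, exchanges the first part with the second and the third with the fourth, keeping the order within each part. To sample $A\sim\cD'_b$:
\begin{enumerate}
\item Draw $(j,z)\sim\cZ(W_b)$.
\item Independently for each $x\in[4^L]$, draw an array $A_x\sim\cD_{z_x}$.
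\item Add $(\sigma_j(x)-1)m$ to all entries of $A_x$, and call the result \emph{cell $x$}. Let $A$ be the concatenation of cells $1,\dots,4^L$.
\end{enumerate}
The array has length $4^Lm$ and values in $[4^Lm]$. For example, let $L=1$, and let $\cD_0$ and $\cD_1$ be the point masses at $(2,1)$ and $(1,2)$. The word $0011$ gives $(4,3,\ 2,1,\ 7,8,\ 5,6)$, with LIS length $3$. The word $0101$ gives $(4,3,\ 1,2,\ 8,7,\ 5,6)$, with LIS length $4$.

\begin{lemma}\label{lem:gap}
If $(\cD_0,\cD_1)$ is $(\lambda,\gamma)$-separated, then $(\cD'_0,\cD'_1)$ is $(\lambda/2,\gamma/4)$-separated.
\end{lemma}

\begin{proof}
The cells occupy disjoint intervals of values, ordered by $\sigma_j$. Thus the blocks increase from left to right, as do the cells within a part, while the four parts of a block are in the relative order $2,1,4,3$. It follows that $\LIS(A)$ is the sum over all blocks of
\[
\max\{a_1,a_2\}+\max\{a_3,a_4\},
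\]
where $a_i$ is the sum of $\LIS(A_x)$ over the $i$-th part of the block.

A part accounts for $s=4^{j-1}m$ entries of $A$. So $a_i=\lambda s$ if its label is $1$, and $a_i\le(\lambda-\gamma)s$ if its label is $0$. A block with word $0101$ or $1010$ therefore contributes exactly $2\lambda s$. A block with word $0011$ or $1100$ contributes at most $(2\lambda-\gamma)s$. Dividing by $4s$, the number of entries per block, gives the claim.
\end{proof}

\begin{lemma}\label{lem:hard}
If $(\cD_0,\cD_1)$ is $q$-hard, then $(\cD'_0,\cD'_1)$ is $Lq$-hard.
\end{lemma}

\begin{proof}
Fix $Q\subseteq[4^Lm]$, and let $Q_x\subseteq[m]$ be the set of positions that it queries in cell $x$. Put $p_x=\tv(\cD_0|_{Q_x},\cD_1|_{Q_x})\le|Q_x|/q$. By~\eqref{eq:mix} we can write
\[
\cD_c|_{Q_x}=(1-p_x)\rho_x+p_x\nu_{x,c}\qquad\text{for }c\in\{0,1\}.
\]
Hence $\cD'_b|_Q$ can be sampled as follows.
\begin{enumerate}
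\item[(a)] Form $S\subseteq[4^L]$ by including each $x$ independently with probability $p_x$.
\item[(b)] Independently of $S$, draw $(j,z)\sim\cZ(W_b)$.
\item[(c)] Independently for each $x$, draw $A_x|_{Q_x}$ from $\nu_{x,z_x}$ if $x\in S$, and from $\rho_x$ otherwise. Add $(\sigma_j(x)-1)m$ to its entries.
\end{enumerate}
Step~(a) does not depend on $b$. For fixed $S$, step~(c) is a randomized map of $(j,z|_S)$, and this map does not depend on $b$ either. Applying Lemma~\ref{lem:hide} for each $S$ and averaging, we get
\[
\tv(\cD'_0|_Q,\cD'_1|_Q)\le\frac{\E|S|}{L}=\frac1L\sum_xp_x\le\frac{|Q|}{Lq}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The choice of $h$ gives $h\ge1$ and $4^{1-h}>2\epsilon$. Fix $k\ge3$ so large that
\[
\gamma:=(1-2/k)\,4^{1-h}>2\epsilon.
\]
Let $n$ be sufficiently large, and set $K=4^{h-1}k$, $L=\lfloor\frac12\log_Kn\rfloor$ and $m=K^L\le\sqrt n$. Start from $(\cB_0,\cB_1)$ and apply the construction above $h-1$ times. By Lemmas~\ref{lem:base}, \ref{lem:gap} and~\ref{lem:hard}, the result is a pair $(\cD_0,\cD_1)$ on $[m]^m$ that is $(2^{1-h},\gamma)$-separated and $L^h$-hard.

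Stretch $A\sim\cD_b$ to length $n$ by repeating each entry $t=\lfloor n/m\rfloor$ times and appending $n-tm$ copies of the value $m$. The new array has LIS length $t\cdot\LIS(A)+n-tm$. So the LIS lengths for $b=1$ exceed those for $b=0$ by at least $\gamma tm\ge\gamma(n-\sqrt n)>2\epsilon n$.

Suppose that the algorithm makes at most $q$ queries. Run it on the stretched array, and accept if its estimate is above the midpoint of this gap. The acceptance probability is at least $2/3$ for $b=1$ and at most $1/3$ for $b=0$. By averaging, some fixed choice of the coins keeps the difference at least $1/3$. With these coins, the decision depends only on $A|_Q$ for a fixed set $Q\subseteq[m]$ of size at most $q$. Therefore $1/3\le q/L^h$, that is,
\[
q\ge L^h/3=\Omega_\epsilon(\log^hn).
\]
The last assertion of the theorem follows since $\log(1/\epsilon)\le2h+1\le3h$.
\end{proof}

\begin{remark}[Tolerant testing]
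Newman and Varma also state their bound for testers that distinguish distance to monotonicity less than $\delta n$ from distance at least $(\delta+\epsilon)n$. This form follows for every $\epsilon\in(0,1)$. Run the proof with $\epsilon/2$ in place of $\epsilon$, so that $\gamma>\epsilon$. The stretched arrays have distance at most $(1-2^{1-h})n$ for $b=1$, and at least $(1-2^{1-h}+\gamma)(n-\sqrt n)$ for $b=0$. So one can take $\delta=1-2^{1-h}+(\gamma-\epsilon)/2$.
\end{remark}

\begin{remark}[Permutations]
For small $\epsilon$, Section~\ref{sec:base} can be skipped. The point masses at $(2,1)$ and $(1,2)$ form a pair that is $(1,1/2)$-separated and trivially $1$-hard. Applying the construction $h$ times gives a pair that is $(2^{-h},4^{-h}/2)$-separated, $L^h$-hard, and supported on permutations. Stretching with increasing runs in place of repeated values then gives an $\Omega_\epsilon(\log^hn)$ bound for $\epsilon<4^{-h-1}$, even when the input is promised to be a permutation of $[n]$.
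\end{remark}

\begin{thebibliography}{BCLW19}

\bibitem[AKO10]{AKO10}
A.~Andoni, R.~Krauthgamer, and K.~Onak.
Polylogarithmic approximation for edit distance and the asymmetric query complexity.
In \emph{FOCS}, 2010. Full version: arXiv:1005.4033.

\bibitem[ANSS22]{ANSS22}
A.~Andoni, N.~Shekel Nosatzki, S.~Sinha, and C.~Stein.
Estimating the longest increasing subsequence in nearly optimal time.
In \emph{FOCS}, 2022. arXiv:2112.05106.

\bibitem[BCLW19]{BCLW19}
O.~Ben-Eliezer, C.~L. Canonne, S.~Letzter, and E.~Waingarten.
Finding monotone patterns in sublinear time.
In \emph{FOCS}, 2019. arXiv:1910.01749.

\bibitem[Bel18]{Bel18}
A.~Belovs.
Adaptive lower bound for testing monotonicity on the line.
In \emph{APPROX/RANDOM}, 2018. arXiv:1801.08709.

\bibitem[BRY14]{BRY14}
E.~Blais, S.~Raskhodnikova, and G.~Yaroslavtsev.
Lower bounds for testing properties of functions over hypergrid domains.
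In \emph{CCC}, 2014.

\bibitem[EKK$^+$00]{EKK00}
F.~Erg\"un, S.~Kannan, R.~Kumar, R.~Rubinfeld, and M.~Viswanathan.
Spot-checkers.
\emph{J. Comput. Syst. Sci.}, 60(3):717--751, 2000.

\bibitem[Fis04]{Fis04}
E.~Fischer.
On the strength of comparisons in property testing.
\emph{Inf. Comput.}, 189(1):107--116, 2004.

\bibitem[NV21]{NV21}
I.~Newman and N.~Varma.
New sublinear algorithms and lower bounds for LIS estimation.
In \emph{ICALP}, LIPIcs 198, 100:1--100:20, 2021. Full version: arXiv:2010.05805.

\bibitem[PRR06]{PRR06}
M.~Parnas, D.~Ron, and R.~Rubinfeld.
Tolerant property testing and distance approximation.
\emph{J. Comput. Syst. Sci.}, 72(6):1012--1042, 2006.

\bibitem[SS17]{SS17}
M.~Saks and C.~Seshadhri.
Estimating the longest increasing sequence in polylogarithmic time.
\emph{SIAM J. Comput.}, 46(2):774--823, 2017.

\end{thebibliography}
\end{document}
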